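# Faulhaber's Theorem, One Exponent at a Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Faulhaber asserted, and Knuth proved, that an $r$-fold sum of $m$th powers is a polynomial in $n(n+r)$ times the $r$-fold sum of first powers or of squares. This note derives the theorem from a two-term identity by one induction on $m$. The proof needs no Bernoulli numbers, no change of basis, and no sums with negative upper limits. It does not even assume that power sums are polynomials. It also gives an explicit rule for computing Faulhaber's factors.

&nbsp;

In his *Academia Algebræ* of 1631 [4], Johann Faulhaber added up the powers of the integers, then added up the totals, and kept going. In Knuth's notation [6], the resulting quantities are

$$\Sigma^0n^m=n^m,\qquad \Sigma^{r+1}n^m=\Sigma^r1^m+\Sigma^r2^m+\cdots+\Sigma^rn^m,$$

where $m\ge1$ and the sums are zero when $n=0$. Among his findings were formulas equivalent to

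$$\begin{aligned}
\Sigma^2n^4&=\tfrac15\bigl(2n(n+2)-1\bigr)\,\Sigma^2n^2,\\
\Sigma^3n^4&=\tfrac17\bigl(2n(n+3)-1\bigr)\,\Sigma^3n^2,\\
\Sigma^2n^5&=\tfrac1{14}\bigl(2n^2(n+2)^2-n(n+2)-1\bigr)\,\Sigma^2n^1.
\end{aligned}$$

He maintained that the pattern never fails: if $\Sigma^rn^m$ is divided by $\Sigma^rn^1$ for odd $m$, or by $\Sigma^rn^2$ for even $m$, the quotient is a polynomial in $n(n+r)$.

Jacobi [5] settled the case $r=1$. Knuth [6] proved the general statement by continuing the sums to negative $n$ and studying their symmetry under $n\mapsto-n-r$. Chen, Fu, and Zhang [3] later approached it through central factorial numbers, and Malenfant [7] expressed the quotients as determinants. Cereceda [2] gave a proof by induction on the exponent, combining a recurrence for repeated sums with Bernoulli's formula and the fact that $B_3=B_5=\cdots=0$.

We shall see that Cereceda's recurrence suffices by itself, once it has been rearranged. In the rearranged form it takes us from one exponent to the next by a multiplication and a difference, and the multiplier is Faulhaber's own variable.

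**Raising the exponent.** Let $r\ge1$. Unwinding the definition shows that $\Sigma^rn^m$ contains one term $k^m$ for each chain $1\le k\le i_1\le\cdots\le i_{r-1}\le n$. Therefore

$$\Sigma^rn^m=\sum_{k=1}^n\binom{n-k+r-1}{r-1}k^m.\tag{1}$$

When $m=1$, the term $k$ counts the choices of one more integer $j$ with $1\le j\le k$. We are then counting all chains of $r+1$ integers between $1$ and $n$, so

$$\Sigma^rn^1=\binom{n+r}{r+1}=\frac{n(n+1)\cdots(n+r)}{(r+1)!}.\tag{2}$$

**Lemma.** *For all positive integers $r$, $m$, and $n$,*

$$\Sigma^rn^{m+1}=n\,\Sigma^{r+1}n^m-(n+r)\,\Sigma^{r+1}(n-1)^m.$$

**Proof.** Let $1\le k\le n$ and $w=\binom{n-k+r-1}{r-1}$. By (1), the coefficients of $k^m$ in $\Sigma^{r+1}n^m$ and $\Sigma^{r+1}(n-1)^m$ are $w(n-k+r)/r$ and $w(n-k)/r$. Since

$$n(n-k+r)-(n+r)(n-k)=rk,$$

the index $k$ contributes $wk^{m+1}$ to the right side, just as it does to the left. ∎

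**Theorem** (Faulhaber, Knuth). *For all positive integers $r$ and $m$ there are polynomials $g_{r,2m-1}$ and $g_{r,2m}$ such that*

$$\Sigma^rn^{2m-1}=g_{r,2m-1}\bigl(n(n+r)\bigr)\,\Sigma^rn^1,\qquad
\Sigma^rn^{2m}=g_{r,2m}\bigl(n(n+r)\bigr)\,\Sigma^rn^2.$$

**Proof.** We show by induction on $m$, for all $r\ge1$ at once, that

$$\Sigma^rn^m=\frac{n(n+1)\cdots(n+r)}{(m+r)!}\;p_{r,m}(2n+r)\qquad(n\ge0),\tag{3}$$

where the polynomial $p_{r,m}$ is even when $m$ is odd and odd when $m$ is even. Both sides vanish at $n=0$, so only $n\ge1$ needs attention. By (2) we can start with $p_{r,1}=1$.

Given (3) for the exponent $m$, substitute it into the right side of the lemma. Both terms contain the factor $n(n+1)\cdots(n+r)/(m+r+1)!$, and what remains is

$$n(n+r+1)\,p_{r+1,m}(2n+r+1)-(n-1)(n+r)\,p_{r+1,m}(2n+r-1).$$

Thus (3) holds for the exponent $m+1$, with

$$p_{r,m+1}(x)=h(x+1)-h(x-1),\qquad h(x)=\frac{x^2-(r+1)^2}{4}\,p_{r+1,m}(x).\tag{4}$$

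Here $h$ has the same parity as $p_{r+1,m}$. And $p_{r,m+1}$ has the opposite parity, because $h(-x)=\pm h(x)$ gives $p_{r,m+1}(-x)=\pm\bigl(h(x-1)-h(x+1)\bigr)$. This completes the induction.

In particular, (4) gives $p_{r,2}(x)=x$. So by (3), with $x=2n+r$, the quotients $\Sigma^rn^{2m-1}/\Sigma^rn^1$ and $\Sigma^rn^{2m}/\Sigma^rn^2$ are constant multiples of $p_{r,2m-1}(x)$ and $p_{r,2m}(x)/x$. Both are polynomials in $x^2=4n(n+r)+r^2$. ∎

Rule (4) raises the degree by exactly one, so $g_{r,2m-1}$ and $g_{r,2m}$ have degree $m-1$. Their coefficients are evidently rational.

The theorem also holds for the sums with negative $n$ that are defined in [6]. Those sums are determined by the conditions $\Sigma^r0^m=0$ and $\Sigma^rn^m-\Sigma^r(n-1)^m=\Sigma^{r-1}n^m$. The polynomials in (3) satisfy the second condition for all positive $n$, hence identically.

**Recovering Faulhaber's formulas.** Write $u_r=n(n+r)$ and $\nabla f(n)=f(n)-f(n-1)$. In terms of $n$, step (4) says to multiply by $u_{r+1}$ and apply $\nabla$. The induction therefore unwinds to

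$$\Sigma^rn^m=\frac{n(n+1)\cdots(n+r)}{(m+r)!}\;\nabla u_{r+1}\nabla u_{r+2}\cdots\nabla u_{r+m-1},\tag{5}$$

where each $\nabla$ acts on everything to its right, and the empty string for $m=1$ stands for $1$.

With $x=2n+r$ and $u=u_r$, the first few values are

$$\begin{aligned}
p_{r,3}(x)&=6u+r(r-1),\\
p_{r,4}(x)&=x\bigl(12u+r(r-5)\bigr),\\
p_{r,5}(x)&=120u^2+30r(r-3)u+r(r-1)(r^2-15r-4),\\
p_{r,6}(x)&=x\bigl(360u^2+60r(r-7)u+r(r^3-42r^2+119r+42)\bigr).
\end{aligned}$$

The middle two lines contain our three opening examples. Setting $r=11$ in the last line gives

$$\Sigma^{11}n^6=\frac{120}{17!}\,n(n+1)\cdots(n+11)\,(2n+11)\,(3u^2+22u-220),\qquad u=n(n+11).$$

This is Malenfant's factorization [7] of the polynomial of degree 17 that Faulhaber printed and Knuth checked by computer. Apart from the factor $120/17!$, it expands to $6n^{17}+561n^{16}+\cdots-96598656000n$, as it should.

**What has been saved.** The proof in [6] carries a symmetry through repeated *summation*. It must therefore extend the sums to negative arguments and find the constants of summation that preserve the symmetry, with separate cases for even and odd $r$. It then locates $r+1$ zeros and divides them out, relying on the fact that the sums are polynomials. Our induction takes only *differences*, so there are no constants to choose. The factor $n(n+1)\cdots(n+r)$ is present from the start, and the parity of $r$ never matters.

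The route taken in [3] expands each power in central factorials, sums the basis elements, and pairs off their linear factors. Even and odd exponents require different formulas there, and the details are given when $m$ and $r$ have the same parity. The single step (4) covers all cases, with no expansion.

The closest earlier argument is Cereceda's [2]. It begins with the recurrence

$$r\,\Sigma^{r+1}n^m=(n+r)\,\Sigma^rn^m-\Sigma^rn^{m+1}\tag{6}$$

and removes the $(r+1)$-fold sum by means of Bernoulli's formula, obtaining a recurrence over the lower exponents. The parity of the quotient then comes from the vanishing of $B_3,B_5,\ldots$, which is the symmetry of the case $r=1$ in another form. We remove $\Sigma^rn^m$ instead, using only its definition as $\Sigma^{r+1}n^m-\Sigma^{r+1}(n-1)^m$. This turns (6) into the lemma, and the case $r=1$ is proved along with all the others.

**Acknowledgments.** As just explained, the lemma is equivalent to Cereceda's recurrence [2, equation (2)]; see also [1]. The restatement of the theorem in terms of even and odd polynomials in $n+r/2$ appears in [2, Theorem 3] and is implicit in [6, Lemma 4]. The observation that a difference reverses parity is the polynomial case of [6, Lemma 1]. Repeatedly multiplying by a quadratic and taking a difference is familiar from the Gandhi polynomials; see [8]. What is new here, as far as I know, is the rule (4)–(5) for Faulhaber's factors and the proof that it provides.

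## References

[1] José L. Cereceda, "Iterative procedure for hypersums of powers of integers," *Journal of Integer Sequences* **17** (2014), Article 14.5.3.

[2] José L. Cereceda, "A determinantal formula for the hyper-sums of powers of integers," arXiv:2207.14188 (2022).

[3] William Y. C. Chen, Amy M. Fu, and Iris F. Zhang, "Faulhaber's theorem on power sums," *Discrete Mathematics* **309** (2009), 2974–2981; arXiv:math/0606090.

[4] Johann Faulhaber, *Academia Algebræ* (Augsburg, 1631). Cited here from the account in [6].

[5] C. G. J. Jacobi, "De usu legitimo formulae summatoriae Maclaurinianae," *Journal für die reine und angewandte Mathematik* **12** (1834), 263–272.

[6] Donald E. Knuth, "Johann Faulhaber and sums of powers," *Mathematics of Computation* **61** (1993), 277–294; arXiv:math/9207222.

[7] Jerome Malenfant, "Factorization of and determinant expressions for the hypersums of powers of integers," arXiv:1104.4332 (2011).

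[8] Hans J. H. Tuenter, "Walking into an absolute sum," *Fibonacci Quarterly* **40** (2002), 175–180; arXiv:math/0606080.
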